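\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\def\om{\omega}
\def\es{\varnothing}
\def\cf{\operatorname{cf}}
\def\supp{\operatorname{supp}}
\def\osc{\operatorname{osc}}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Maximal Resolvability of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{arh67} Arhangel'skii showed that an extremally disconnected
topological group has no infinite compact subsets. The group operation turned
out to play no role in this theorem: it holds for all homogeneous extremally
disconnected spaces, and even for homogeneous subspaces of the cube of an
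extremally disconnected space (see Reznichenko \cite{rez}). This paper deals
with a related extremal property for which the group operation is decisive.
A space is \emph{irresolvable} if it has no two disjoint dense subsets
\cite{hew43}. Nondiscrete homogeneous extremally disconnected irresolvable
spaces exist in ZFC; Protasov \cite{pr98max} found such a topology, invariant
under left translations, on every infinite group. A topological group with
these properties was constructed by Malykhin \cite{mal75} under Martin's axiom.

In \cite{cm94} Comfort and van Mill proved that a nondiscrete irresolvable
Abelian topological group contains an infinite Boolean subgroup. Two problems
arise from their work. Does a nondiscrete irresolvable topological group exist
in ZFC? Must every such group, Abelian or not, contain an infinite Boolean
subgroup? In \cite{pr98irr} Protasov showed that an Abelian example has a
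countable open Boolean subgroup and yields a $P$-point, so that it cannot be
constructed in ZFC. In \cite{zel02} Zelenyuk found an open Boolean subgroup in
every countable example; see \cite{zel11} for an account of these results. To
our knowledge, both problems have remained open for uncountable non-Abelian
groups.

In this paper we solve the first problem: \emph{it is consistent with ZFC that
every nondiscrete topological group is resolvable.} In fact, it is consistent
that every such group $G$ has $\Delta(G)$ disjoint dense subsets, where
$\Delta(G)$ is the least cardinality of a nonempty open set
(Theorem~\ref{tmain}). This is the largest conceivable number, and spaces
attaining it are called \emph{maximally resolvable}. It follows that nondiscrete
submaximal groups (see \cite{ac95}) cannot be constructed in ZFC either.

In \cite{mp96} Malykhin and Protasov proved that totally bounded groups are
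maximally resolvable. We show that neither boundedness nor commutativity is
needed when $\Delta(G)$ is uncountable, unless large cardinals intervene. If
$\Delta(G)$ is the successor of a regular cardinal, then $G$ is maximally
resolvable in ZFC (Theorem~\ref{tsucc}). If there is no inner model with a
measurable cardinal, then the same is true whenever $\Delta(G)$ is uncountable
and not weakly inaccessible; under $V=L$ the last restriction can be dropped
(Theorem~\ref{tunc}). Continuity of inversion is not used in these two
theorems. Some assumption on large cardinals is necessary
(Proposition~\ref{pmeas}).

The second problem thus has a positive answer under $V=L$. We also answer it in
ZFC for groups of cardinality less than $\aleph_\om$ (Corollary~\ref{cbool})
and for groups in which every element has only countably many square roots
(Corollary~\ref{croots}). We do not settle it in ZFC for all groups
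(Question~\ref{q1}).

Colorings which take all values on every large sumset were constructed by
Milliken \cite{mil78} under GCH and, for commutative cancellative semigroups,
by Fern\'andez-Bret\'on and Rinot \cite{fr17} from strong colorings of pairs of
ordinals. In Section~\ref{scol} we carry the latter idea over to arbitrary
groups by means of normal forms along a chain of subgroups, a device familiar
from Protasov's work on partitions of groups. Colorings of pairs of this kind do
not exist on singular strong limit or weakly compact cardinals. The main new
step, made in Section~\ref{sreg}, replaces them by a coloring assembled from
colorings of small subgroups with the help of a regular ultrafilter. In a
different setting, ultrafilters were used to relate maximal resolvability to
measurable cardinals by Juh\'asz and Magidor \cite{jm12}.

\section{Definitions, Notation, and Conventions}

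Topologies on groups are Hausdorff. A group with a topology is
\emph{paratopological} if its multiplication is jointly continuous. The
identity element is denoted by $e$. A group is \emph{Boolean} if $x^2=e$ for
all of its elements~$x$.

A space is \emph{$\tau$-resolvable} if it has $\tau$ pairwise disjoint dense
subsets, that is, if it admits a map to $\tau$ taking all values on each
nonempty open set. It is \emph{resolvable} if it is $2$-resolvable. A space
without isolated points is \emph{submaximal} if all of its dense subsets are
open; such a space is irresolvable.

An ultrafilter on a set of cardinality $\kappa$ is \emph{uniform} if all of its
members have cardinality $\kappa$. It is \emph{regular} if it has members
$Z_\eta$, $\eta<\kappa$, such that each point lies in $Z_\eta$ for only
finitely many $\eta$. A free ultrafilter $q$ on $\om$ is a \emph{$P$-point} if
every map $\om\to\om$ is constant or finite-to-one on a member of~$q$.

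A stationary set $S\subset\kappa$ is \emph{nonreflecting} if $S\cap\delta$ is
nonstationary in $\delta$ for each $\delta<\kappa$ of uncountable cofinality.
If $\mu$ is regular, then $\{\delta<\mu^+:\cf\delta=\mu\}$ is such a set.

We use the following notation:
\begin{itemize}
\item $[X]^\nu$ is the family of subsets of $X$ of cardinality $\nu$; a
subfamily is \emph{cofinal} if each member of $[X]^\nu$ is contained in one of
its members;
\item for sets of ordinals, $a<b$ means that $\alpha<\beta$ for all
$\alpha\in a$ and $\beta\in b$;
\item $J_i=\{n\in\om: n+1\equiv 2^i \pmod{2^{i+1}}\}$ for $i\in\om$.
\end{itemize}
The sets $J_i$ partition $\om$, and any $2^{i+1}$ consecutive elements of $\om$
include a member of $J_i$.

\begin{assertion}\label{sopen}
Let $G$ be a nondiscrete paratopological group.
\begin{itemize}
\item[\rm(1)] $G$ has an open subgroup $H$ with $|H|=\Delta(H)=\Delta(G)$.
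\item[\rm(2)] If a nonempty open subset of $G$ is $\tau$-resolvable, then so
is $G$.
\end{itemize}
\end{assertion}

\begin{proof}
(1)\enspace Take the subgroup generated by an open set of cardinality
$\Delta(G)$ containing~$e$.

(2)\enspace Translations are homeomorphisms, and $\tau$-resolvability passes to
open subsets. Hence a maximal disjoint family of $\tau$-resolvable open sets
has dense union.
\end{proof}

\section{Strong Colorings of Groups}\label{scol}

\begin{definition}
Let $K$ be a group of infinite cardinality $\kappa$. A map
$c\colon K\to\kappa$ is a \emph{strong coloring} if $c(AB)=\kappa$ for all
$A,B\in[K]^\kappa$.
\end{definition}

We start from two theorems on colorings of pairs of ordinals. A function on
pairs is written $d(\alpha,\beta)$ with $\alpha<\beta$.

\begin{proposition}[{Moore, \cite[Theorem 4.3]{moo06}}]\label{pmoore}
There is a function $\osc\colon[\om_1]^2\to\om$ with the following property.
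Let $k,l,n$ be positive integers, and let $\mathcal A\subset[\om_1]^k$ and
$\mathcal B\subset[\om_1]^l$ be uncountable families, each consisting of
pairwise disjoint sets. Then there are $a\in\mathcal A$ and
$b_0,\dots,b_{n-1}\in\mathcal B$ such that $a<b_j$ and
\[
\osc(a(s),b_j(t))=\osc(a(s),b_0(t))+j
\]
for all $s<k$, $t<l$, and $j<n$. Here $a(s)$ is the $s$th element of $a$.
\end{proposition}

\begin{proposition}[Shelah, Rinot; see \cite{she97,rin14}]\label{prinot}
Let $\kappa\geq\om_2$ be a regular cardinal with a nonreflecting stationary
subset. Then $\operatorname{Pr}_1(\kappa,\kappa,\kappa,\om)$ holds. That is,
there is a function $d\colon[\kappa]^2\to\kappa$ such that, for every
$\zeta<\kappa$ and every family of $\kappa$ pairwise disjoint nonempty finite
subsets of $\kappa$ of equal size, the family has members $x<y$ with
$d(x\times y)=\{\zeta\}$.
\end{proposition}

We need only the following common consequence of these propositions.

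\begin{assertion}\label{spairs}
Let $\kappa=\mu^+$ be uncountable and have a nonreflecting stationary subset.
There are a function $d\colon[\kappa]^2\to\mu$ and a partition $(I_i)_{i<\mu}$
of $\mu$ with the following property. If each of $\mathcal A$ and $\mathcal B$
is a family of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$
and $i,m<\mu$, then there are $a\in\mathcal A$ and $b\in\mathcal B$ such that
\[
a<b,\qquad \max d(a\times b)\geq m,\qquad \max d(a\times b)\in I_i .
\]
\end{assertion}

\begin{proof}
Passing to subfamilies, we may assume that the sets in $\mathcal A$ have equal
size, and so do the sets in $\mathcal B$.

Let $\mu=\om$. Put $d=\osc$ and $I_i=J_i$, and apply Proposition~\ref{pmoore}
with $n=m+2^{i+1}$. We obtain $\max d(a\times b_j)=\max d(a\times b_0)+j$. For
$m\leq j<n$, these are $2^{i+1}$ consecutive integers not less than $m$, and
one of them belongs to $J_i$.

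Let $\mu>\om$. Take $d$ from Proposition~\ref{prinot} and replace by $0$ those
values which are not less than $\mu$. Partition $\mu$ into $\mu$ unbounded sets
$I_i$, and pick $\zeta\in I_i$ with $\zeta\geq m$. Choose
$a_\alpha\in\mathcal A$ and $b_\alpha\in\mathcal B$, $\alpha<\kappa$, so that
all of these sets are pairwise disjoint. For some $\alpha$ and $\beta$, we have
$a_\alpha\cup b_\alpha<a_\beta\cup b_\beta$, and $d$ equals $\zeta$ on the
product of these two unions. Put $a=a_\alpha$ and $b=b_\beta$.
\end{proof}

Let $K$ be a group of uncountable cardinality $\kappa=\mu^+$. Write $K$ as the
union of a continuous increasing chain $(K_\alpha)_{\alpha<\kappa}$ of
subgroups of cardinality at most $\mu$ with $K_0=\{e\}$. For each $\alpha$, let
$T_\alpha$ consist of one element from each of the cosets $K_\alpha x$, where
$x\in K_{\alpha+1}\setminus K_\alpha$. Every $x\neq e$ lies in exactly one set
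$K_{\alpha+1}\setminus K_\alpha$ and is uniquely represented as $x't$ with
$x'\in K_\alpha$ and $t\in T_\alpha$. By induction on $\alpha$, the element $x$
has a unique \emph{normal form}
\[
x=t_1t_2\cdots t_n,\qquad t_j\in T_{\alpha_j},\quad
\alpha_1<\alpha_2<\dots<\alpha_n .
\]
We set $\supp x=\{\alpha_1,\dots,\alpha_n\}$, $h(x)=\alpha_n$, and
$\supp e=\es$. By uniqueness,
\begin{equation}\label{econc}
\supp x<\supp y\quad\text{implies}\quad \supp(xy)=\supp x\cup\supp y .
\end{equation}

\begin{assertion}\label{sdelta}
For every $B\in[K]^\kappa$, there are $r\in K$ and $B^*\in[K]^\kappa$ such that
$rB^*\subset B$, the supports of the elements of $B^*$ are nonempty and
pairwise disjoint, and $\supp r<\supp b$ for all $b\in B^*$.
\end{assertion}

\begin{proof}
At most $\mu$ elements have a given support, because they lie in a common
$K_\alpha$. By the $\Delta$-system lemma, there is a $B'\in[B]^\kappa$ whose
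elements have distinct supports forming a $\Delta$-system with a root $R$.
After discarding at most $\mu$ elements, we have
$R<\supp x\setminus R\neq\es$ for all $x\in B'$. Split the normal form of
$x\in B'$ as $x=r_xb_x$, where $\supp r_x=R$ and
$\supp b_x=\supp x\setminus R$. Some $r$ equals $r_x$ for $\kappa$ elements
$x$. Let $B^*$ consist of the corresponding $b_x$.
\end{proof}

\begin{proposition}\label{pstrong}
Let $\kappa=\mu^+$ be uncountable and have a nonreflecting stationary subset.
Then every group $K$ of cardinality $\kappa$ has a strong coloring.
\end{proposition}

\begin{proof}
Take $d$ and $(I_i)_{i<\mu}$ from Statement~\ref{spairs}, and fix surjections
$\pi_\gamma\colon\mu\to\gamma+1$, $\gamma<\kappa$. For a finite set
$F\subset\kappa$, let $M(F)$ be the largest value of $d$ on $[F]^2$, or $0$ if
$|F|<2$. Put $c(e)=0$ and, for $x\neq e$,
\[
c(x)=\pi_{h(x)}(i),\qquad\text{where } M(\supp x)\in I_i .
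\]

Let $A,B\in[K]^\kappa$ and $\xi<\kappa$. Applying Statement~\ref{sdelta} to
$B$, we obtain $r$ and $B^*$ with $rB^*\subset B$. Applying it next to $Ar$, we
obtain $s$ and $A^*$ with $sA^*\subset Ar$. Thus,
\[
sA^*B^*\subset ArB^*\subset AB .
\]
The cardinal $\kappa$ is regular and greater than $\mu$, and $h$ is injective
on $B^*$. Therefore, we can shrink $A^*$ and $B^*$, keeping their cardinality,
so that the following conditions hold for some $i,m<\mu$:
\begin{itemize}
\item[\rm(1)] $h(b)\geq\xi$ and $\pi_{h(b)}(i)=\xi$ for all $b\in B^*$;
\item[\rm(2)] $M(\supp s\cup\supp x)\leq m$ for all $x\in A^*\cup B^*$.
\end{itemize}
By Statement~\ref{spairs}, there are $a\in A^*$ and $b\in B^*$ such that
$\supp a<\supp b$ and the ordinal $\zeta=\max d(\supp a\times\supp b)$
satisfies $\zeta\geq m$ and $\zeta\in I_i$. Since $\supp s<\supp a<\supp b$,
it follows from \eqref{econc} that
\[
\supp(sab)=\supp s\cup\supp a\cup\supp b .
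\]
In particular, $h(sab)=h(b)$. By (2), we have $M(\supp(sab))=\zeta$, and (1)
gives $c(sab)=\xi$.
\end{proof}

\begin{theorem}\label{tsucc}
Let $G$ be a paratopological group such that $\Delta(G)$ is an uncountable
successor cardinal with a nonreflecting stationary subset. Then $G$ is
maximally resolvable. In particular, this is so if $\Delta(G)$ is the successor
of an infinite regular cardinal.
\end{theorem}

\begin{proof}
By Statement~\ref{sopen}, we may assume that $|G|=\Delta(G)$. Let $c$ be a
strong coloring of $G$. Every nonempty open set $O$ contains a product $AB$ of
two nonempty open sets, and these have cardinality $|G|$. Hence $c$ takes all
of its $|G|$ values on $O$.
\end{proof}

\section{Regular Ultrafilters and Small Subgroups}\label{sreg}

In this section we treat limit cardinals. The first statement shows that strong
colorings can be placed on many cosets of small subgroups at once, provided
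that not too many of these cosets pass through any one point.

\begin{assertion}\label{sglue}
Let $\nu$ be the successor of an infinite regular cardinal, and let $G$ be a
group. Suppose that, for each $t$ in a set $T$, we are given a subgroup $K_t$
of cardinality $\nu$, a set $Y_t\subset G$ with $K_tY_t=Y_t$, and an ordinal
$\xi_t$. Suppose also that each point of $G$ lies in $Y_t$ for at most $\nu$
indices $t$. Then there is an ordinal-valued function $c$ on $G$ such that
\[
\xi_t\in c(AAy)\quad\text{for all $t\in T$, $y\in Y_t$, and $A\in[K_t]^\nu$.}
\]
\end{assertion}

\begin{proof}
Join $y$ to $ky$ whenever $y\in Y_t$ and $k\in K_t$ for some $t$. This relation
is symmetric, because $K_t$ is a subgroup and $K_tY_t=Y_t$. In the resulting
graph on $G$, each vertex has at most $\nu$ neighbors. Hence each connected
component has cardinality at most $\nu$. We define $c$ on each component $C$
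separately.

The set $T_C=\{t\in T: C\cap Y_t\neq\es\}$ has cardinality at most $\nu$. If it
is empty, put $c=0$ on $C$. Otherwise $C$ contains a coset of some $K_t$, so
that $|C|=\nu$. Fix $y_0\in C$, and let $L$ be the subgroup generated by
$Cy_0^{-1}$; then $|L|=\nu$. By Proposition~\ref{pstrong}, the group $L$ has a
strong coloring $c_L$. Choose a surjection
$\pi\colon\nu\to\{\xi_t:t\in T_C\}$ and put
\[
c(x)=\pi\bigl(c_L(xy_0^{-1})\bigr)\quad\text{for } x\in C .
\]

Let $y\in C\cap Y_t$ and $A\in[K_t]^\nu$. We have $AAy\subset K_ty\subset C$.
Consequently, $L$ contains both $K_tyy_0^{-1}$ and $yy_0^{-1}$, and so it
contains $K_t$. Thus, $A$ and $B=Ayy_0^{-1}$ belong to $[L]^\nu$. Therefore,
$c(AAy)=\pi(c_L(AB))=\pi(\nu)\ni\xi_t$.
\end{proof}

The sets $Y_t$ will be taken from an ultrafilter converging to $e$. They will be
invariant under large subgroups, and this will allow us to move them to any
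other point of the group.

\begin{assertion}\label{sinv}
Let $\kappa$ be an uncountable cardinal on which all uniform ultrafilters are
regular. Suppose that a group $G$ of cardinality $\kappa$ is the union of an
increasing chain $(G_\gamma)_{\gamma<\cf\kappa}$ of subgroups of cardinality
less than $\kappa$, and let $u$ be a uniform ultrafilter on $G$. Then there are
sets $Y_{\gamma,\eta}\in u$, where $\gamma<\cf\kappa$ and $\eta<\kappa$, such
that
\begin{itemize}
\item[\rm(1)] $G_\gamma Y_{\gamma,\eta}=Y_{\gamma,\eta}$;
\item[\rm(2)] for each $y\in G$, the set of pairs $(\gamma,\eta)$ with
$y\in Y_{\gamma,\eta}$ is finite if $\kappa$ is regular and has cardinality at
most $\cf\kappa$ if $\kappa$ is singular.
\end{itemize}
\end{assertion}

\begin{proof}
Consider two cases.

{\it The first case: $\kappa$ is singular.}\enspace
Fix $\gamma$. There are $\kappa$ cosets $G_\gamma y$, and the union of fewer
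than $\kappa$ of them has cardinality less than $\kappa$. Hence the image of
$u$ under the map $y\mapsto G_\gamma y$ is a uniform ultrafilter on the set of
these cosets. Take $\kappa$ members of this ultrafilter witnessing its
regularity, and let $Y_{\gamma,\eta}$, $\eta<\kappa$, be their preimages.
Condition (1) holds by construction. For each $\gamma$, a point lies in
$Y_{\gamma,\eta}$ for only finitely many $\eta$, which gives~(2).

{\it The second case: $\kappa$ is regular.}\enspace
Put $\rho(y)=\min\{\gamma:y\in G_\gamma\}$. The preimage under $\rho$ of a
bounded subset of $\kappa$ has cardinality less than $\kappa$. Hence the image
of $u$ under $\rho$ is a uniform ultrafilter on $\kappa$. Take members
$Z_{\gamma,\eta}$ of this ultrafilter, indexed by $\kappa\times\kappa$, which
witness its regularity, and put
\[
Y_{\gamma,\eta}=\{y\in G:\rho(y)\in Z_{\gamma,\eta},\ \rho(y)>\gamma\}.
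\]
These sets belong to $u$ and satisfy (2). If $g\in G_\gamma$ and
$\rho(y)>\gamma$, then $\rho(gy)=\rho(y)$, which gives (1).
\end{proof}

\begin{proposition}\label{plimit}
Let $\kappa$ be an uncountable limit cardinal such that
\begin{itemize}
\item[\rm(1)] all uniform ultrafilters on $\kappa$ are regular;
\item[\rm(2)] whenever $\om_1\leq\nu\leq\mu<\kappa$, the family $[\mu]^\nu$ has
a cofinal subfamily of cardinality at most $\kappa$.
\end{itemize}
Then every paratopological group $G$ with $\Delta(G)=\kappa$ is maximally
resolvable.
\end{proposition}

\begin{proof}
By Statement~\ref{sopen}, we may assume that $|G|=\kappa$. Put $\nu=\om_1$ if
$\kappa$ is regular and $\nu=(\cf\kappa)^+$ if $\kappa$ is singular. In both
cases, $\nu<\kappa$. Write $G$ as the union of an increasing chain
$(G_\gamma)_{\gamma<\cf\kappa}$ of subgroups with $\nu\leq|G_\gamma|<\kappa$.
All neighborhoods of $e$ have cardinality $\kappa$, so some uniform ultrafilter
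$u$ on $G$ contains all of them. Take the sets $Y_{\gamma,\eta}\in u$ given by
Statement~\ref{sinv}.

By (2), for each $\gamma$, there is a cofinal family
$\mathcal K_\gamma\subset[G_\gamma]^\nu$ of cardinality at most $\kappa$.
Replacing its members by the subgroups which they generate, we may assume that
it consists of subgroups. Enumerate $\mathcal K_\gamma\times\kappa$ as
$\{(K_{\gamma,\eta},\xi_{\gamma,\eta}):\eta<\kappa\}$. Statement~\ref{sglue}
applies to the triples $(K_t,Y_t,\xi_t)$, $t\in\cf\kappa\times\kappa$, and gives
a function $c$ on $G$. Let us show that $c$ takes every value $\xi<\kappa$ on
every nonempty open set $O$.

Pick $g\in O$ and a neighborhood $V$ of $e$ with $VVgV\subset O$. There is a
$\gamma$ such that $g\in G_\gamma$ and $|V\cap G_\gamma|\geq\nu$. Indeed, if
$\kappa$ is regular, then any $\nu$ points lie in a common $G_\gamma$. If
$\kappa$ is singular and all the sets $V\cap G_\gamma$ had cardinality less
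than $\nu$, then we would have $|V|\leq\nu<\kappa$.

Take $A\in[V\cap G_\gamma]^\nu$ and choose $t=(\gamma,\eta)$ so that
$A\subset K_t$ and $\xi_t=\xi$. Both $V$ and $Y_t$ belong to $u$, so there is a
point $x\in V\cap Y_t$. Since $g\in G_\gamma$, we have $gx\in Y_t$. Therefore,
$c$ takes the value $\xi$ on the set $AAgx\subset VVgV\subset O$.
\end{proof}

\section{Countable Groups and $P$-Points}

The countable case is known. It rests on the following theorem.

\begin{proposition}[Zelenyuk, \cite{zel02}; see also \cite{zel11}]\label{pzel}
A countable nondiscrete topological group which is not $\om$-resolvable has an
open Boolean subgroup.
\end{proposition}

The next result is due to Protasov and Zelenyuk (see \cite{pr98irr,zel11}) and
goes back to an argument of Blass and Hindman \cite{bh87}. We include a short
proof for completeness.

\begin{proposition}\label{pcount}
If there are no $P$-points, then every countable nondiscrete topological group
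$G$ is $\om$-resolvable.
\end{proposition}

\begin{proof}
By Proposition~\ref{pzel} and Statement~\ref{sopen}, we may assume that $G$ is
Boolean. We identify it, as an abstract group, with the group of finite subsets
of $\om$ under symmetric difference, which we write additively.

Take a free ultrafilter on $G\setminus\{\es\}$ converging to $\es$. The map
$x\mapsto\max x$ is finite-to-one, so it takes this ultrafilter to a free
ultrafilter $q$ on $\om$. Let $f\colon\om\to\om$ be neither constant nor
finite-to-one on any member of $q$. Then each member of $q$ has infinite
intersection with infinitely many fibers of $f$; otherwise, deleting finitely
many fibers would leave a member of $q$ on which $f$ is finite-to-one.

Define $N\colon G\to\om$ recursively by $N(\es)=0$ and $N(x)=N(x^-)+1$, where
\[
x^-=\{j\in x: j<\max x,\ j<f(\max x)\}.
\]
We claim that, for every $w\in G$ and every neighborhood $V$ of $\es$, there is
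a $z\in V+V$ with $N(w+z)=N(w)+1$. The set of maxima of the nonempty elements
of $V$ belongs to $q$. Choose an $n$ greater than all elements of $w$ for which
this set has infinite intersection with $f^{-1}(n)$. By the pigeonhole
principle, there are $y,y'\in V$ having the same elements below $n$ and such
that $n\leq\max y<\max y'$ and $f(\max y')=n$. Put $z=y+y'$. Then
$\min z\geq n$ and $\max z=\max y'$, so that $(w+z)^-=w$. The claim follows.

Now let $O$ be open, $g\in O$, and $k\in\om$. Choose $V$ so that $O$ contains
the sum of $g$ and any $2k$ elements of $V$. Applying the claim $k$ times, we
see that $N$ takes all the values $N(g),\dots,N(g)+k$ on $O$. Since $k$ is
arbitrary, each of the disjoint sets $N^{-1}(J_i)$, $i\in\om$, meets~$O$.
\end{proof}

\section{Maximally Resolvable Groups}

The hypotheses of Theorem~\ref{tsucc} and Proposition~\ref{plimit} are supplied
by the following results of core model theory.

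\begin{proposition}\label{pcore}
Suppose that there is no inner model with a measurable cardinal. Then
\begin{itemize}
\item[\rm(1)] for $\om_1\leq\nu\leq\mu$, the family $[\mu]^\nu$ has a cofinal
subfamily of cardinality at most $\mu^+$;
\item[\rm(2)] every uncountable successor cardinal has a nonreflecting
stationary subset;
\item[\rm(3)] every uniform ultrafilter on a singular cardinal is regular.
\end{itemize}
If $V=L$, then every uniform ultrafilter on an infinite cardinal is regular.
\end{proposition}

Assertion (3) and the last sentence are theorems of Donder \cite{don88}.
Assertions (1) and (2) are standard consequences of the Dodd--Jensen covering
lemma \cite{dj82}, by which every uncountable set of ordinals is contained in a
set of the same cardinality from the core model. Assertion (1) follows because
the core model satisfies GCH. In (2) only the successor of a singular cardinal
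$\mu$ has to be considered. The core model computes $\mu^+$ correctly and
satisfies $\square_\mu$ (see \cite{sz01}). Hence $\square_\mu$ holds, and it
yields a nonreflecting stationary subset of $\mu^+$.

\begin{theorem}\label{tunc}
Let $G$ be a paratopological group with $\Delta(G)>\om$. Suppose that one of
the following conditions holds:
\begin{itemize}
\item[\rm(1)] there is no inner model with a measurable cardinal, and
$\Delta(G)$ is not weakly inaccessible;
\item[\rm(2)] $V=L$.
\end{itemize}
Then $G$ is maximally resolvable.
\end{theorem}

\begin{proof}
Proposition~\ref{pcore} applies in both cases. If $\Delta(G)$ is a successor
cardinal, then we use Theorem~\ref{tsucc}. If it is a limit cardinal, then it
is singular or $V=L$. In either case, it satisfies both conditions of
Proposition~\ref{plimit}.
\end{proof}

\begin{theorem}\label{tmain}
If ZFC is consistent, then so is ZFC together with the statement that every
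nondiscrete topological group is maximally resolvable.
\end{theorem}

\begin{proof}
Start with a model of $V=L$ without inaccessible cardinals. It satisfies GCH,
so by Shelah's theorem (see \cite{wim82}) it has a set-generic extension with
no $P$-points. This extension has no weakly inaccessible cardinals, since any
such cardinal would be inaccessible in $L$. It has no inner model with a
measurable cardinal, since $0^\#$ cannot be added to $L$ by set forcing.

Let $G$ be a nondiscrete topological group in the extension. If
$\Delta(G)>\om$, then $G$ is maximally resolvable by Theorem~\ref{tunc}. If
$\Delta(G)=\om$, then $G$ has a countable open subgroup, and $G$ is
$\om$-resolvable by Proposition~\ref{pcount} and Statement~\ref{sopen}.
\end{proof}

Malykhin's group \cite{mal75} is submaximal and hence irresolvable. This gives
the following corollary.

\begin{cor}\label{cind}
The existence of a nondiscrete irresolvable topological group is independent of
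ZFC. So is the existence of a nondiscrete submaximal topological group.
\end{cor}

\begin{cor}\label{cbool}
Let $G$ be a nondiscrete topological group which is not $\om$-resolvable.
Suppose that $|G|<\aleph_\om$ or that one of conditions {\rm(1)} and {\rm(2)}
in Theorem~\ref{tunc} holds. Then $G$ has a countable open Boolean subgroup.
\end{cor}

\begin{proof}
By Theorems~\ref{tsucc} and~\ref{tunc}, we have $\Delta(G)=\om$. It remains to
apply Statement~\ref{sopen} and Proposition~\ref{pzel}.
\end{proof}

\section{Irresolvable Groups and Large Cardinals}

The conclusion of Theorem~\ref{tunc} fails in the presence of a measurable
cardinal, even for Boolean groups. This is seen from the extremally
disconnected group considered by Sipacheva in \cite{sip21}.

\begin{proposition}\label{pmeas}
If $\kappa$ is a measurable cardinal, then there is a Boolean topological group
$G$ with $\Delta(G)=\kappa$ which is not $\om_1$-resolvable.
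\end{proposition}

\begin{proof}
Let $G$ be the group of finite subsets of $\kappa$ under symmetric difference.
Fix a normal measure $\mathcal U$ on $\kappa$, and take the subgroups
$[A]^{<\om}$, $A\in\mathcal U$, as a base at zero. This topology is Hausdorff,
and $\Delta(G)=\kappa$. By Rowbottom's theorem \cite{kan03}, for every map
$c\colon G\to\om_1$, there is an $A\in\mathcal U$ such that $c$ is constant on
$[A]^n$ for each $n$. Thus, $c$ takes only countably many values on the open
set $[A]^{<\om}$.
\end{proof}

We do not know whether large cardinals can also produce an irresolvable group
with $\Delta(G)>\om$. The following theorem, proved in ZFC, places a strong
algebraic restriction on such a group.

\begin{theorem}\label{trefl}
Every irresolvable topological group $G$ has a countable subgroup $K$ and a
neighborhood $U$ of $e$ such that $y^{-1}\in KyK$ for all $y\in U$.
\end{theorem}

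\begin{proof}
For a subgroup $K$, put $R(K)=\{y\in G: y^{-1}\in KyK\}$. This set is closed
under inversion and is a union of double cosets of $K$. Since $R(G)=G$, there
is a subgroup $K$ of least cardinality for which $R(K)$ has nonempty interior
$O$. It suffices to prove that $K$ is countable. Indeed, if $g\in O$ and $K'$
is generated by $K$ and $g$, then $R(K')$ contains the neighborhood $g^{-1}O$
of~$e$.

Suppose that $K$ is uncountable. Write it as the union of a continuous
increasing chain $(K_\alpha)_{\alpha<|K|}$ of subgroups of smaller cardinality.
The sets $R(K_\alpha)$ form a continuous increasing chain with union $R(K)$,
and each of them has empty interior. For $w\in R(K)\setminus R(K_0)$, let
$\alpha(w)$ be the ordinal $\alpha$ with
$w\in R(K_{\alpha+1})\setminus R(K_\alpha)$. For each $\alpha$, select one
member from each pair $\{D,D^{-1}\}$, where $D$ is a double coset of $K_\alpha$
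and $D\neq D^{-1}$. Call $w$ \emph{positive} if $K_\alpha wK_\alpha$ is selected
for $\alpha=\alpha(w)$, and \emph{negative} otherwise.

Let $W\subset O$ be open and nonempty. Pick $y\in W$, and write $y^{-1}=ayb$
with $a,b\in K_\gamma$ for some $\gamma$. The homeomorphism
$\sigma(w)=a^{-1}w^{-1}b^{-1}$ fixes $y$. Hence the open set
$W\cap\sigma^{-1}(W)$ is nonempty, and it contains a point
$w\notin R(K_\gamma)$. For $\alpha=\alpha(w)$, we have $\alpha\geq\gamma$, so
that $\sigma(w)\in K_\alpha w^{-1}K_\alpha$. Therefore,
$\alpha(\sigma(w))=\alpha$, and the double cosets of $K_\alpha$ containing $w$
and $\sigma(w)$ are distinct and mutually inverse. One of the points
$w,\sigma(w)\in W$ is thus positive, and the other is negative. Consequently,
$O$ is resolvable. By Statement~\ref{sopen}, so is $G$, which is a
contradiction.
\end{proof}

\begin{cor}\label{croots}
Let $G$ be a nondiscrete irresolvable topological group in which every element
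has at most countably many square roots. Then $G$ has a countable open Boolean
subgroup.
\end{cor}

\begin{proof}
Take $K$ and $U$ from Theorem~\ref{trefl}. If $y^{-1}=ayb$ with $a,b\in K$,
then $(ya)^2=b^{-1}a\in K$. Hence $U$ is countable, and we apply
Statement~\ref{sopen} and Proposition~\ref{pzel}.
\end{proof}

For example, a free group of any rank is resolvable in every nondiscrete group
topology.

\begin{question}\label{q1}
Is it provable in ZFC that every irresolvable topological group has a countable
open subgroup?
\end{question}

\begin{question}\label{q2}
Can weakly inaccessible values of $\Delta(G)$ be allowed in condition (1) of
Theorem~\ref{tunc}?
\end{question}

By Proposition~\ref{pmeas}, a positive answer to Question~\ref{q2} would make
the existence of a topological group $G$ with $\Delta(G)>\om$ which is not
maximally resolvable equiconsistent with a measurable cardinal.

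\end{document}
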